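\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{conjecture}[thr]{Conjecture}
\newtheorem{claim}[thr]{Claim}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{lemma}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}

\newcommand{\eps}{\varepsilon}

\title{Line subgraphs of diameter at most $t$ without one cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s and Ne\v{s}et\v{r}il asked how many edges a graph of maximum degree $\Delta$ can have if its line graph has diameter at most $t$. For every $t\ge2$, we determine the order of the answer when one long cycle $C_\ell$ is forbidden. If $\ell$ is odd and at least $2t+1$, then the maximum is $(1+o(1))\Delta^t$. This answers, asymptotically, a question of Cambie, Cames van Batenburg, de Joannis de Verclos and Kang. If $\ell$ is even and at least $\max\{2t,3t-3\}$, then the maximum is $\Theta(\Delta^{\lceil t/2\rceil})$, which halves the exponent in their bound of $o(\Delta^t)$. Both results hold for cliques in the $t$-th power of the line graph. We also show that the unrestricted maximum is asymptotic to a constant times $\Delta^t$.
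\end{abstract}

\section{Introduction}\label{sec:intro}

Let $h_t(\Delta)-1$ be the largest number of edges in a graph of maximum degree at most $\Delta$ whose line graph has diameter at most $t$. The problem of estimating this function, an edge analogue of the degree--diameter problem, is due to Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{Erd88}. Chung, Gy\'arf\'as, Tuza and Trotter~\cite{CGTT90} solved it for $t=2$, where blow-ups of $C_5$ give $\frac54\Delta^2$ edges. Cambie, Cames van Batenburg, de Joannis de Verclos and Kang~\cite{CCJK22} proved that $h_t(\Delta)\le\frac32\Delta^t+1$ in general, and they predicted that the constant should be $1$.

\begin{conjecture}[\cite{CCJK22}]\label{conj:upper}
If $t\ge3$ is fixed, then $h_t(\Delta)\le(1+o(1))\Delta^t$ as $\Delta\to\infty$.
\end{conjecture}

\noindent
Cames van Batenburg and Korsky~\cite{CaKo26} recently obtained the matching lower bound for every $t$. However, Kumar, Mohar and Pragada~\cite{KMP26} refuted Conjecture~\ref{conj:upper} for $t=3$, using graphs with $(\frac{253}{225}-o(1))\Delta^3$ edges. The conjecture remains open for $t\ge4$.

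It was shown in~\cite{CCJK22} that the conjectured bound holds for $C_{2t+1}$-free graphs, and the authors asked for a similar bound when a longer odd cycle is excluded instead. They also noted, on the basis of work of Kang and Pirot~\cite{KaPi18}, that excluding an even cycle of length at least $2t$ leaves only $o(\Delta^t)$ edges. Our main result gives the correct order in both situations, apart from a bounded range of even lengths. Write $h_{t,\ell}(\Delta)$ for the version of $h_t(\Delta)$ restricted to graphs with no $C_\ell$ as a subgraph.

\begin{thr}\label{thm:main}
Fix $t\ge2$ and $\ell\ge2t$. As $\Delta\to\infty$,
\[
h_{t,\ell}(\Delta)=
\begin{cases}
(1+o(1))\Delta^t&\text{if $\ell$ is odd,}\\[2pt]
\Theta\bigl(\Delta^{\lceil t/2\rceil}\bigr)&\text{if $\ell$ is even and $\ell\ge3t-3$.}
\end{cases}
\]
\end{thr}

\noindent
Thus forbidding a long odd cycle has asymptotically the same effect as forbidding all odd cycles. Forbidding a long even cycle brings the maximum to within a constant factor of what a tree achieves. For $t\in\{2,3\}$, the theorem covers every $\ell\ge2t$, and its conclusion fails for every odd $\ell<2t$; see Section~\ref{sec:limit}.

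As in~\cite{CCJK22}, the upper bounds hold in a stronger form. We bound the clique number $\omega(L(G)^t)$ of the $t$-th power of the line graph $L(G)$, so that the short paths between the chosen edges may use any edges of $G$. Let $T_{t,\Delta}$ be the rooted tree in which all leaves have depth $t$ and all other vertices have degree $\Delta$. It has at most $\Delta^t$ edges.

\begin{thr}\label{thm:odd}
Let $t\ge2$ and let $\ell\ge2t+1$ be odd. Every $C_\ell$-free graph $G$ of maximum degree $\Delta$ satisfies
\[
\omega(L(G)^t)\le|E(T_{t,\Delta})|+\tfrac32\ell\Delta^{t-1}.
\]
\end{thr}

\begin{thr}\label{thm:even}
Let $t\ge2$ and let $\ell\ge2t$ be even. Every $C_\ell$-free graph $G$ of maximum degree $\Delta$ satisfies
\[
\omega(L(G)^t)\le8(48\ell)^{t/2}\Delta^{\beta},\qquad\text{where }\ \beta=\max\{\lceil t/2\rceil,\ 2t-1-\ell/2\}.
\]
\end{thr}

\noindent
In particular, every even $\ell\ge2t$ saves at least a full factor of $\Delta$. By contrast, for $t\in\{3,4,6\}$ the incidence graphs of generalised polygons have girth $2t$ and attain $(1-o(1))\Delta^t$ edges, so shorter even cycles give no saving.

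The closest earlier results concern $t=2$. There Cames van Batenburg, Kang and Pirot~\cite{CKP20} proved the exact bound $\Delta^2$ for odd $\ell\ge5$ and large $\Delta$, and a bound linear in $\Delta$ for even $\ell$. The latter was sharpened in~\cite{CCKP21}. For $\ell=2t+1$, the bound in~\cite{CCJK22} has no error term. Our results are therefore new for $t\ge3$ and $\ell\ne2t+1$.

Since Theorem~\ref{thm:odd} is uniform in $\ell$, it shows that any counterexample to Conjecture~\ref{conj:upper} must contain a long run of odd cycle lengths.

\begin{cor}
If $G$ has maximum degree $\Delta$ and $\omega(L(G)^t)>(1+\eps)\Delta^t$, then $G$ contains $C_\ell$ for every odd $\ell$ with $2t+1\le\ell\le\frac23\eps\Delta$.
\end{cor}

Finally, we record a consequence of~\cite{CaKo26} and the product construction of~\cite{KMP26} for the unrestricted problem.

\begin{prop}\label{prop:limit}
For each $t\ge2$, the limit $c_t=\lim_{\Delta\to\infty}h_t(\Delta)/\Delta^t$ exists, and it equals $\sup_{\Delta\ge1}(h_t(\Delta)-1)/\Delta^t$.
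\end{prop}

\noindent
Hence Conjecture~\ref{conj:upper} holds for a given $t$ if and only if $h_t(\Delta)\le\Delta^t+1$ for every $\Delta$.

These results fall short of the central problem, which is to determine $c_t$. We have not been able to decide Conjecture~\ref{conj:upper} for any $t\ge4$. We also do not know whether the error term in Theorem~\ref{thm:odd} can be removed for large $\Delta$, or whether $\lceil t/2\rceil$ is the correct exponent for even $\ell$ with $2t\le\ell<3t-3$.

\subsection{Terminology and notation}

Graphs are finite and simple unless stated otherwise. We write $d(x,y)$ for distance in $G$, and $N_i(v)$ for the set of vertices at distance exactly $i$ from $v$. Two edges are equal or adjacent in $L(G)^t$ if and only if an endpoint of one is within distance $t-1$ of an endpoint of the other.

A graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$. Such a graph has an orientation with all out-degrees at most $k$: repeatedly delete a vertex of smallest degree, directing its remaining edges away from it.

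\section{A bound on $\omega(L(G)^t)$ when an odd cycle is excluded}\label{sec:odd}

As in~\cite{CCJK22}, we search outwards from a vertex of largest degree in the clique and count shortest paths. Each path should pay for one edge. The difficulty lies in the edges with both ends at distance $t$ from the root, because they may now lie in copies of $C_{2t+1}$. We show that an end of such an edge either has a bottleneck, which leaves it with spare paths, or can be used to build longer odd cycles.

Theorem~\ref{thm:odd} follows from the next proposition, with $\ell=2m+1$ and $H$ formed by the edges of a maximum clique.

\begin{prop}\label{prop:odd}
Let $m\ge t\ge2$, and let $G$ be a $C_{2m+1}$-free graph of maximum degree $\Delta$. Let $H$ be a subgraph of $G$, and let $v$ be a vertex of maximum degree $j\ge1$ in $H$. Suppose that every edge of $H$ is equal or adjacent in $L(G)^t$ to every edge of $H$ at $v$. Then
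\[
|E(H)|\le|E(T_{t,\Delta})|+(3m-t-1)\Delta^{t-1}.
\]
\end{prop}

\begin{proof}
Write $N_i=N_i(v)$ and $r=m-t$, and let $U$ be the set of the $j$ neighbours of $v$ in $H$. A \emph{geodesic to $y$} is a shortest path from $v$ to $y$ in $G$, and $w(y)$ denotes the number of these. The \emph{parents} of a vertex $y\in N_t$ are its neighbours in $N_{t-1}$, so $w(y)$ is the sum of $w(p)$ over the parents $p$ of $y$.

Call an edge of $H$ \emph{near} if both its ends are at distance at most $t-1$ from $v$, and \emph{far} if both are at distance at least $t$. Every other edge of $H$ joins $N_{t-1}$ to $N_t$. Let $n_0$ be the number of near edges, and let $F$ be the set of far edges.

Consider a near edge $xy$ with $d(v,x)\le d(v,y)$. A geodesic to $x$ followed by $xy$ is a path of length at most $t$ which ends outside $N_t$. Different near edges give different paths. At most $|E(T_{t,\Delta})|$ paths with length between $1$ and $t$ start at $v$, so
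\begin{equation}\label{eq:paths}
n_0+\sum_{y\in N_t}w(y)\le|E(T_{t,\Delta})|.
\end{equation}

For $y\in N_t$, let $a(y)$ be the number of vertices of $U$ that lie on a geodesic to $y$. Put $a(y)=0$ for $y\notin N_t$. Then $a(y)\le\min\{j,w(y)\}$ for $y\in N_t$, and
\begin{equation}\label{eq:suma}
\sum_{y\in N_t}a(y)\le j\Delta^{t-1}.
\end{equation}
Let $yz\in F$ and $u\in U$. Since $v$ is at distance at least $t$ from both $y$ and $z$, the hypothesis applied to $vu$ shows that one of them is within distance $t-1$ of $u$. That endpoint lies in $N_t$, and $u$ lies on a geodesic to it. Therefore
\begin{equation}\label{eq:cover}
a(y)+a(z)\ge j\qquad\text{for every }yz\in F.
\end{equation}

Call a vertex $y\in N_t$ \emph{blocked} if some set of at most $m-1$ vertices in $N_1\cup\dots\cup N_{t-1}$ meets every geodesic to $y$.

\begin{claim}\label{clm:blocked}
If $y$ is blocked and has $k$ parents, then $w(y)-k\ge a(y)-(m-1)$.
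\end{claim}

\begin{proof}
Let $X$ be a minimal set witnessing that $y$ is blocked. Each $x\in X$ lies on a geodesic to $y$. Let $p_x$ be the parent of $y$ on one such geodesic, and put $P=\{p_x:x\in X\}$.

Suppose that $u\in U$ lies on a geodesic to $y$. This geodesic contains some $x\in X$, either at $u$ or after it. Following it as far as $x$, and then following the geodesic chosen for $x$, gives a geodesic to $p_x$ through $u$. Hence $a(y)\le\sum_{p\in P}w(p)$. Every parent $p$ has $w(p)\ge1$, so
\[
w(y)-k\ge\sum_{p\in P}(w(p)-1)\ge a(y)-(m-1).\qedhere
\]
\end{proof}

Let $Y$ be the set of vertices of $N_t$ that are not blocked and have a neighbour in $N_t$. Let $B$ be the bipartite graph formed by the edges of $G$ between $Y$ and $N_{t-1}$.

\begin{claim}\label{clm:degenerate}
The graph $B$ is $(r+1)$-degenerate.
\end{claim}

\begin{proof}
Suppose that $B$ has a subgraph $B'$ of minimum degree at least $r+2$. Choose a vertex $y_0\in Y$ of $B'$, a neighbour $z\in N_t$ of $y_0$, and a geodesic $R$ to $z$. The path $R$ has exactly one vertex in each of $N_{t-1}$ and $N_t$. We can therefore greedily find a path
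\[
y_0p_1y_1\cdots p_ry_r
\]
in $B'$ that is disjoint from $R$, since at each step at most $r+1$ neighbours are unavailable.

The interior of $R$ together with $p_1,\dots,p_r$ is a set of $t-1+r=m-1$ vertices. As $y_r$ is not blocked, some geodesic $R'$ to $y_r$ avoids this set. The only vertex of $R'$ in $N_t$ is $y_r$. So $R$, the edge $zy_0$, the path $y_0p_1\cdots y_r$ and $R'$ form a cycle. Its length is $t+1+2r+t=2m+1$, a contradiction.
\end{proof}

Orient $B$ with all out-degrees at most $r+1$, and \emph{discard} the edges directed from $N_{t-1}$ to $Y$. At most $(r+1)\Delta^{t-1}$ edges are discarded. For $y\in N_t$, let $b(y)$ be the number of edges of $H$ between $y$ and $N_{t-1}$ that are not discarded, and let $f(y)$ be the number of far edges at $y$. Put
\[
s(y)=w(y)-b(y)\ge0.
\]
By the choice of $v$, we have $b(y)+f(y)\le j$. If $y\in Y$, then $b(y)\le r+1\le m-1$. Combining this with Claim~\ref{clm:blocked}, we obtain
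\begin{equation}\label{eq:spare}
s(y)\ge a(y)-(m-1)\qquad\text{whenever $y\in N_t$ has a neighbour in $N_t$.}
\end{equation}

Now let each $y\in N_t$ with $f(y)>0$ send a charge of $s(y)/f(y)$ to each far edge at $y$. Consider an edge $yz\in F$.

If one endpoint, say $y$, has $a(y)=j$, then $s(y)\ge j-b(y)\ge f(y)$, and $yz$ receives at least $1$. Otherwise~\eqref{eq:cover} shows that $a(y)$ and $a(z)$ are both positive, so both endpoints lie in $N_t$. By~\eqref{eq:spare} and~\eqref{eq:cover}, the edge then receives at least
\[
\frac{s(y)+s(z)}{j}\ge1-\frac{2(m-1)}{j}.
\]
Summing over the far edges gives
\[
|F|\le\sum_{y\in N_t}s(y)+2(m-1)\frac{|F|}{j}.
\]
Moreover,~\eqref{eq:cover} and~\eqref{eq:suma} give
\[
j|F|\le\sum_{y\in N_t}a(y)f(y)\le j^2\Delta^{t-1},
\]
so $|F|/j\le\Delta^{t-1}$. Altogether,
\begin{align*}
|E(H)|&\le n_0+\sum_{y\in N_t}b(y)+(r+1)\Delta^{t-1}+|F|\\
&\le n_0+\sum_{y\in N_t}w(y)+(r+2m-1)\Delta^{t-1}.
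\end{align*}
The result follows from~\eqref{eq:paths}, since $r+2m-1=3m-t-1$.
\end{proof}

\section{A bound on $\omega(L(G)^t)$ when an even cycle is excluded}\label{sec:even}

In this section we prove Theorem~\ref{thm:even}. We first orient a large ball so that its out-degrees are bounded. We then show that six such balls contain much of the connecting path for at least half of the pairs of edges in a clique. Counting each path from its more favourable end gives the bound. This last step is familiar from the study of powers of degenerate graphs; see~\cite{AgHa03}.

We use the following lemma, which originates in~\cite{BoSi74} and is stated in this form in~\cite{Ver00}.

\begin{lemma}[\cite{BoSi74,Ver00}]\label{lem:theta}
Let $J$ consist of a cycle and one chord, and let $(A,B)$ be a partition of $V(J)$ into two non-empty sets. Unless $J$ is bipartite with classes $A$ and $B$, it contains a path from $A$ to $B$ of every length $i$ with $1\le i<|V(J)|$.
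\end{lemma}

The next lemma is the usual breadth-first search argument for even cycles, as in~\cite{Ver00,Pik12}. We include the proof for completeness.

\begin{lemma}\label{lem:ball}
Let $m\ge2$, let $G$ be $C_{2m}$-free, and let $v\in V(G)$. The edges of $G$ with an endpoint within distance $m-1$ of $v$ can be oriented so that all out-degrees are at most $4m$.
\end{lemma}

\begin{proof}
Write $N_i=N_i(v)$ and fix $1\le i\le m-1$. We first show that no bipartite graph of minimum degree at least $m+1$ lies inside $N_i$, or between $N_i$ and $N_{i+1}$.

Suppose that one does, and take a longest path in it. All neighbours of an end of this path lie on the path, at odd distances along it. As $m+1\ge3$, we obtain a cycle of length at least $2m+2$ with a chord. Call this bipartite graph $J$, and let $Y\subseteq N_i$ be one of its two classes.

Fix a breadth-first search tree rooted at $v$. Let $x$ be the deepest common ancestor of the vertices of $Y$, and say that $x\in N_{i-s}$, where $1\le s\le m-1$. At least two branches at $x$ meet $Y$. Let $A$ be the part of $Y$ in one such branch, and let $B=V(J)\setminus A$. Since $A$ is a non-empty proper subset of $Y$, the partition $(A,B)$ is not the bipartition of $J$.

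By Lemma~\ref{lem:theta}, $J$ contains a path of length $2m-2s$ from $A$ to $B$. Its length is even, so it ends in $Y\setminus A$. The tree path between its ends passes through $x$ and has length $2s$. The interior of this tree path lies in levels below $i$, and so avoids $J$. The two paths form a $C_{2m}$, a contradiction.

It follows that the graph between $N_i$ and $N_{i+1}$ is $m$-degenerate. Also $G[N_i]$ is $2m$-degenerate, because a maximum cut in a graph of minimum degree at least $2m+1$ has minimum degree at least $m+1$. Orient each of these graphs accordingly, and direct the edges at $v$ towards $v$. Each vertex then has at most $m$ out-neighbours in the previous level, $2m$ in its own level and $m$ in the next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Write $\ell=2m$, so that $m\ge t$. Let $Q$ be a clique of $L(G)^t$ with $n\ge1$ elements. For each ordered pair $(e,f)\in Q^2$, choose an endpoint $c(e,f)$ of $e$ in such a way that
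\[
d\bigl(c(e,f),c(f,e)\bigr)\le t-1\qquad\text{for all }e,f\in Q.
\]
Given a set $S$ of vertices, call $(e,f)$ \emph{good} if each of $c(e,f)$ and $c(f,e)$ is within distance $t-1$ of some vertex of $S$.

\begin{claim}\label{clm:pivots}
There is a set $S$ of at most six vertices for which at least $n^2/2$ ordered pairs are good.
\end{claim}

\begin{proof}
Choose $e,f,g_1,g_2,g_3\in Q$ independently and uniformly at random, and let $S$ consist of the endpoints of $g_1$, $g_2$ and $g_3$. Each of the four terms
\[
c(e,f),\quad c(e,g_1),\quad c(e,g_2),\quad c(e,g_3)
\]
is one of the two endpoints of $e$. Hence at most one term differs from all three others. By symmetry, the first term does so with probability at most $1/4$. If it does not, then $c(e,f)=c(e,g_i)$ for some $i$, and this vertex is within distance $t-1$ of $c(g_i,e)\in S$.

The same reasoning applies to $c(f,e)$. So $(e,f)$ is good with probability at least $1/2$, and some choice of $g_1,g_2,g_3$ has the required property.
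\end{proof}

Fix such a set $S$, and apply Lemma~\ref{lem:ball} at each of its vertices. If an edge receives several directions, keep any one of them. Now every edge with an endpoint within distance $m-1$ of $S$ is oriented, and all out-degrees are at most $24m=12\ell$.

Let $(e,f)$ be good, and let $x_0x_1\cdots x_s$ be a shortest path from $c(e,f)$ to $c(f,e)$, so that $s\le t-1$. The vertex $x_i$ is within distance $t-1+\min\{i,s-i\}$ of $S$. Thus an edge of the path is oriented whenever it is among the first $m-t+1$ or the last $m-t+1$ edges. At least $\min\{s,2(m-t+1)\}$ edges of the path are therefore oriented. Among them, at least
\[
r_s=\min\{\lceil s/2\rceil,\ m-t+1\}
\]
point the same way along the path.

Call an ordered pair $(e,f)\in Q^2$ \emph{forward} if, for some $s\le t-1$, there is a path of length $s$ from an endpoint of $e$ to an endpoint of $f$ with at least $r_s$ edges directed forwards. We have just shown that if $(e,f)$ is good, then $(e,f)$ or $(f,e)$ is forward. So there are at least $n^2/4$ forward pairs.

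On the other hand, fix $e$. A forward pair $(e,f)$ is specified by an endpoint of $e$, the length $s$, the positions of $r_s$ forward edges, the steps of the path, and finally the edge $f$. The number of such pairs is therefore at most
\[
2\sum_{s=0}^{t-1}\binom{s}{r_s}(12\ell)^{r_s}\Delta^{s-r_s+1}.
\]
For $s\le t-1$, we have $r_s\le t/2$ and
\[
s-r_s+1=\max\{\lfloor s/2\rfloor+1,\ s+t-m\}\le\max\{\lceil t/2\rceil,\ 2t-1-m\}=\beta.
\]
Using $\binom{s}{r_s}\le2^s$, we conclude that
\[
\frac{n^2}{4}\le n\cdot2\cdot2^t(12\ell)^{t/2}\Delta^\beta,
\]
that is, $n\le8(48\ell)^{t/2}\Delta^\beta$.
\end{proof}

\section{Lower bounds and the limit of $h_t(\Delta)/\Delta^t$}\label{sec:limit}

Let $n_k(D)$ be the largest order of a graph of maximum degree at most $D$ and diameter at most $k$. We use the following resolution of a conjecture of Bollob\'as.

\begin{thr}[Cames van Batenburg and Korsky~\cite{CaKo26}]\label{thm:moore}
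For every fixed $k\ge1$, we have $n_k(D)=(1+o(1))D^k$ as $D\to\infty$.
\end{thr}

For $t=3$, the next lemma is due to Kumar, Mohar and Pragada~\cite{KMP26}, who used polarity graphs of projective planes. Their argument extends to all $t$ once Theorem~\ref{thm:moore} is available.

\begin{lemma}\label{lem:product}
Let $t\ge2$, and let $G$ be a fixed graph of maximum degree $d\ge1$ whose line graph has diameter at most $t$. For large $\Delta$, there is a graph $G'$ of maximum degree at most $\Delta$ which admits a homomorphism to $G$, whose line graph has diameter at most $t$, and which satisfies
\[
|E(G')|\ge(1-o(1))\frac{|E(G)|}{d^t}\,\Delta^t.
\]
\end{lemma}

\begin{proof}
Put $D=\lfloor\Delta/d\rfloor-1$. By Theorem~\ref{thm:moore}, there is a graph $P$ of maximum degree at most $D$ and diameter at most $t-1$ with $(1+o(1))D^{t-1}$ vertices. Each vertex $x$ of $P$ satisfies
\[
|V(P)|\le1+\deg(x)\sum_{i=0}^{t-2}D^i,
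\]
so all degrees in $P$ are $(1-o(1))D$. Add a loop at every vertex of $P$. Any two vertices are then joined by a walk of length exactly $t-1$.

Define $G'$ on $V(G)\times V(P)$ by joining $(u,x)$ to $(u',x')$ when $uu'\in E(G)$ and $xx'\in E(P)$, with loops of $P$ allowed. This graph is simple, has maximum degree at most $d(D+1)\le\Delta$, and projects homomorphically to $G$. It has $(1-o(1))|E(G)|D^t$ edges.

Let $e'$ and $f'$ be edges of $G'$, projecting to $e$ and $f$. There is a walk of length at most $t-1$ in $G$ from an endpoint of $e$ to an endpoint of $f$. By moving back and forth along $f$, we extend it to a walk of length exactly $t-1$, say from $u\in e$ to $u'\in f$. Let $(u,x)$ and $(u',x')$ be the corresponding endpoints of $e'$ and $f'$. Pairing our walk with a walk of length $t-1$ from $x$ to $x'$ in $P$ gives a walk of length $t-1$ between these endpoints in $G'$.
\end{proof}

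\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $c=\sup_{\Delta\ge1}(h_t(\Delta)-1)/\Delta^t$, which is finite by the upper bound in~\cite{CCJK22}. Clearly $\limsup h_t(\Delta)/\Delta^t\le c$. Applying Lemma~\ref{lem:product} to an extremal graph for each $h_t(d)$ gives $\liminf h_t(\Delta)/\Delta^t\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\ell$ is odd. The upper bound is Theorem~\ref{thm:odd}. For the lower bound, Lemma~\ref{lem:product} with $G=K_2$ gives a bipartite graph with $(1-o(1))\Delta^t$ edges.

Now suppose that $\ell$ is even and $\ell\ge3t-3$. Then $\ell/2\ge t-1+\lfloor t/2\rfloor$, so $\beta=\lceil t/2\rceil$ in Theorem~\ref{thm:even}. For the lower bound, take the tree $T_{\lceil t/2\rceil,\Delta}$, which has $(1+o(1))\Delta^{\lceil t/2\rceil}$ edges. Each of its edges has an endpoint within distance $\lceil t/2\rceil-1$ of the root. Any two such endpoints are at distance at most $t-1$, so the line graph has diameter at most $t$.
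\end{proof}

For $t\in\{2,3\}$, the range of odd lengths in Theorem~\ref{thm:main} is best possible. When $t=2$, blow-ups of $C_5$ are triangle-free and have $\frac54\Delta^2$ edges for even $\Delta$. When $t=3$, consider the odd graph $O_4$. It is $4$-regular with $70$ edges, its shortest odd cycle has length $7$, and its line graph has diameter at most $3$ by~\cite{KMP26}. Lemma~\ref{lem:product} turns it into graphs with $(\frac{35}{32}-o(1))\Delta^3$ edges that contain neither $C_3$ nor $C_5$.

\end{document}
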